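\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sieve}{\textsc{Sieve}}
\newcommand{\Round}{\textsc{Round}}

\title{Quasipartitions of General Digraphs\\ and a Directed Flow-Cut Gap Polynomially Below $n^{1/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The multi-commodity flow-cut gap of $n$-vertex graphs is $\Theta(\log n)$ in the undirected case, and it is polylogarithmic on planar digraphs \cite{KS21}. On general digraphs it is polynomial, and its exponent is unknown. Chuzhoy and Khanna \cite{CK09} proved a lower bound of $\widetilde{\Omega}(n^{1/7})$. Bodwin and Samborska \cite{BS26} recently lowered the upper bound from $\widetilde{O}(n^{11/23})$ to $n^{1/3+o(1)}$.

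We show that $1/3$ is not the right exponent: the flow-cut gap of \emph{every} digraph is $O(n^{0.332})$. The proof gives randomized $O(n^{0.332})$-approximation algorithms for Directed Multicut and Directed Non-Bipartite Sparsest-Cut, with arbitrary capacities and demands. It also shows that every $n$-point quasimetric space has $O(n^{0.332})$-Lipschitz quasipartitions at all scales.

The new tool is a \emph{sieve}. This is a sparse, multi-scale random set of positions in a topological order, chosen without looking at the terminals. It separates, all at once, the distant pairs that have few vertices between them. We then show that the remaining pairs occupy so much of the graph that level cuts dispose of them at a cost polynomially below $n^{1/3}$.
\end{abstract}

\section{Introduction}

The flow-cut gap measures how badly the max-flow/min-cut theorem fails when there are many commodities. For undirected graphs its worst-case value is $\Theta(\log n)$ \cite{LR99,GVY96,LLR95,AR98}. Kawarabayashi and Sidiropoulos \cite{KS21} proved that it remains polylogarithmic on planar digraphs, by constructing random quasipartitions of their shortest-path quasimetrics. This paper concerns the same question with no assumption on the digraph. There the gap is polynomial, and the problem is to determine its exponent.

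\subsection{Multi-commodity flow-cut gaps for directed graphs}

Let $G$ be an $n$-vertex digraph with capacities $c:E(G)\to\mathbb{R}_{\geq 0}$ and terminal pairs $(s_i,t_i)$. A set $F\subseteq E(G)$ \emph{separates} $(s,t)$ if $G\setminus F$ has no path from $s$ to $t$. In \emph{Directed Multicut} we seek a set $F$ of minimum capacity $c(F)$ that separates all terminal pairs. In \emph{Directed Non-Bipartite Sparsest-Cut} each pair has a demand $\dem(i)\geq 0$, and we minimize the ratio of $c(F)$ to the total demand that $F$ separates.

The standard LP relaxations of these problems are dual to maximum multi-commodity flow and to maximum concurrent flow, respectively. Their integrality gaps are the two \emph{directed flow-cut gaps}.

For Multicut, Cheriyan, Karloff and Rabani \cite{CKR05} bounded the gap by $O(\sqrt{n\log n})$, and Gupta \cite{Gup03} by $O(\sqrt n)$. Hajiaghayi and R\"acke \cite{HR06} obtained $O(\sqrt n)$ for Sparsest-Cut. Agarwal, Alon and Charikar \cite{AAC07} improved both bounds to $\widetilde O(n^{11/23})$. That bound stood until 2026, when Bodwin and Samborska \cite{BS26} proved $n^{1/3+o(1)}$. In the other direction, Chuzhoy and Khanna \cite{CK09} gave instances with gap $\widetilde\Omega(n^{1/7})$. Much better upper bounds hold for planar digraphs \cite{KS21,CJ26} and for digraphs of small treewidth \cite{MSS18,AF26}.

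\paragraph{Our main result on flow-cut gaps.}
We improve the general upper bound by a polynomial factor.

\begin{theorem}\label{thm:gap}
On $n$-vertex digraphs, the flow-cut gaps for Multicut and for Non-Bipartite Sparsest-Cut are both $O(n^{0.332})$.
\end{theorem}

The change in the exponent is small, and we do not expect $0.332$ to be tight. The theorem rules out $n^{1/3}$ as the answer, and it does so with a kind of cut that the earlier algorithms do not use.

\subsection{Cut problems of directed graphs}

Both problems are hard to approximate within $2^{\Omega(\log^{1-\eps}n)}$ unless $\mathsf{NP}\subseteq\mathsf{ZPP}$ \cite{CK09}. To our knowledge, the best previous approximation ratio in terms of $n$ is the $n^{1/3+o(1)}$ of \cite{BS26}.

\begin{theorem}\label{thm:approx}
Directed Multicut and Directed Non-Bipartite Sparsest-Cut have randomized algorithms with expected approximation ratio $O(n^{0.332})$ and polynomial expected running time.
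\end{theorem}

\subsection{Quasimetric spaces and quasipartitions}

A \emph{quasimetric space} $(X,d)$ satisfies the axioms of a metric space except symmetry, and may have infinite distances. Following \cite{MSS18}, a \emph{quasipartition} is a reflexive and transitive relation on $X$. It is \emph{$\Delta$-bounded} if $d(u,v)\leq\Delta$ for all related pairs $(u,v)$. A random $\Delta$-bounded quasipartition is \emph{$\beta$-Lipschitz} if each pair $(u,v)$ is unrelated with probability at most $\beta\, d(u,v)/\Delta$. The main theorem of \cite{KS21} gives $\beta=O(\log^2 n)$ for planar quasimetrics.

\begin{theorem}\label{thm:lip}
For every $\Delta>0$, every $n$-point quasimetric space has a $\Delta$-bounded, $O(n^{0.332})$-Lipschitz random quasipartition.
\end{theorem}

All three theorems follow by standard reductions from the next one, which is our main technical result.

\begin{theorem}\label{thm:main}
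Let $G$ be an $n$-vertex digraph with edge capacities $c_e\geq0$ and edge lengths $x_e\geq 0$. In polynomial expected time one can sample a set $F\subseteq E(G)$ that separates every pair $(s,t)$ with $d_G(s,t)\geq 1$, and satisfies
\[
\mathbf{E}[c(F)] \leq O(n^{0.3319}\log^3 n)\cdot\sum_{e\in E(G)}c_ex_e .
\]
\end{theorem}

\subsection{High-level Overview of our Proof}

Let $g$ be the approximation ratio we aim for. We can afford to delete all edges longer than $1/g$, so every path between a distant pair has at least $g$ edges. The algorithm then works in rounds. In this overview we ignore factors of $n^{o(1)}$.

\begin{description}
\item{\textbf{Step 1: Cutting with potentials.}}
Each distant pair $i$ gets a potential $\phi_i$ with values in $[0,1]$, which is the distance from $s_i$ in a cheap fractional $s_i$-$t_i$ cut. We sample as many pairs as the budget allows and cut each at a random level of its potential. Afterwards, if $u$ can still reach $v$, then only a few potentials are much larger at $v$ than at $u$.

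\item{\textbf{Step 2: Sieving.}}
We make the strongly connected components small in diameter and order them topologically. A level of $\phi_i$ becomes a set of positions in this order. A path from $s_i$ to $t_i$ picks one position from each level, in increasing order. We construct a sparse random set of positions that meets all such increasing choices, provided the levels are small. Its distribution does not depend on the levels, so one set serves all pairs. After we delete it, every vertex of low potential that still reaches $t_i$ has a \emph{thick} region ahead of it, consisting of $m=n^{0.009}g$ vertices of high potential.

\item{\textbf{Step 3: Counting.}}
If the fractional cuts do not become much cheaper, then LP duality gives a family of paths, which we call lines. Each line has about $g$ marked points, and each point lies on lines of about $g$ different pairs. Fix one line as a stem. The regions ahead of the $g^2$ lines that cross it are nearly disjoint, by Step 1. This would give $n\geq g^2m$, except that a single pair may account for many crossings, say $\kappa$ of them. So we only get $n\geq g^2m/\kappa$. However, a second count at a shorter scale shows that the regions then have size at least $g\kappa^2$. Together these give $n\geq g^{5/2}m^{1/2}$, which is false for $g=n^{0.3319}$.
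\end{description}

\paragraph{Comparison to Bodwin--Samborska and other work.}
The round structure and Step 1 are due to Bodwin and Samborska \cite{BS26}, who build on Gupta \cite{Gup03}. From them we take the fractional cuts with growing caps, the bound in Lemma~\ref{lem:ascent}, and the use of paths to witness that no progress was made. With the trivial bound $m\geq g$, Step 3 gives their exponent $1/3$, and it can be read as a reorganization of their count of triangles. The same exponent arises from a count of vertex-path pairs in the shortcut sets of Kogan and Parter \cite{KP22}. We call these counts \emph{hairbrushes}, after Wolff's argument for the Kakeya problem \cite{Wol95}.

What is new here is the sieve, and the pair of hairbrushes that converts thickness into a better bound. The sieve deletes intervals of a topological order at many scales, which is loosely reminiscent of Valiant's depth reduction \cite{Val77}. Bodwin and Samborska also prove a bound of $W^{1/2}n^{o(1)}$, where $W$ is the total length of the fractional cut. We do not improve that bound.

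\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sieve} constructs the sieve and can be read on its own. Section~\ref{sec:round} describes one round of the algorithm, which corresponds to Steps 1 and 2. Section~\ref{sec:brush} carries out Step 3. Section~\ref{sec:final} proves Theorem~\ref{thm:main}. The appendices contain the proof of a pigeonhole lemma and the derivation of Theorems~\ref{thm:gap}--\ref{thm:lip}.

\section{Definitions and Preliminaries}
\label{sec:prelim}

We write $\log$ for the base-2 logarithm, $a^+=\max\{a,0\}$, and $[N]=\{0,\ldots,N-1\}$.

\paragraph{The instance and the parameters.}
Fix $G$, $c$ and $x$ as in Theorem~\ref{thm:main}, and let $\Lambda=\sum_e c_ex_e$. Deleting all edges of length at least $1/n$ is always a valid solution, and costs at most $n\Lambda$. So we may assume that $n$ is sufficiently large and that $\Lambda>0$. The \emph{far pairs} are the pairs $(s_i,t_i)$ with $1\leq d_G(s_i,t_i)<\infty$. There are at most $n^2$ of them. We set
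\begin{gather*}
g=n^{0.3319},\qquad m=n^{0.009}g,\qquad Q=\big\lceil 2^{(\log n)^{2/3}}\big\rceil,\qquad \ell=\lceil g/Q^2\rceil,\\
J=\big\lceil\sqrt{\log n}\big\rceil,\qquad B=2^J,\qquad A=4\ln n .
\end{gather*}
We write $a\lesssim b$, or $b\gtrsim a$, if $a\leq Q^{o(1)}b$. The quantities $A$, $B$ and $J^J$ are all $Q^{o(1)}$, while $Q=n^{o(1)}$ and $B^J\geq n$.

\paragraph{Capped fractional cuts.}
Let $H$ be a spanning subgraph of $G$, and let $M\geq1$. For a far pair $i$, define $\val_M(i,H)$ as the minimum of $\sum_{e\in E(H)}c_ew_e$ over all $w$ such that $0\leq w_e\leq Mx_e$ and every $s_i$-$t_i$ path in $H$ has $w$-length at least $1$. An optimal $w$ can be computed by linear programming. Since $w=x$ is feasible, $\val_M(i,H)\leq\Lambda$. By LP duality,
\begin{equation}\label{eq:dual}
\val_M(i,H)=\max_f\Big(|f|-M\sum_{e\in E(H)}x_e\,(f(e)-c_e)^+\Big).
\end{equation}
Here $f$ ranges over non-negative weightings of the $s_i$-$t_i$ paths in $H$, the total weight is $|f|$, and $f(e)$ is the weight of the paths that use $e$. Let
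\[
\Phi_M(H)=\sum_i\val_M(i,H).
\]

\paragraph{Strongly connected components.}
We use the rounding theorem for directed multicut with symmetric demands. Sharper forms appear in \cite{Sey95,ENSS98,BFHL25}.

\begin{lemma}[Klein, Plotkin, Rao and Tardos \cite{KPRT97}]\label{lem:ldd}
Given an $n$-vertex digraph $H$ with capacities $c$ and lengths $x$, and given $\Delta>0$, one can compute in polynomial time a set $F\subseteq E(H)$ with $c(F)\leq O(\log^2n)\sum_ec_ex_e/\Delta$ such that $d_H(u,v)\leq\Delta$ whenever $u$ and $v$ lie in the same strongly connected component of $H\setminus F$.
\end{lemma}

\paragraph{Blocks.}
For $0\leq k\leq J$, a \emph{$k$-block} is a set of the form $\{aB^k,\ldots,(a+1)B^k-1\}$ with $a$ an integer. The next lemma is a version of a pigeonhole argument that is standard in projection theory; see \cite{Bou10}. It is proved in Appendix~\ref{app:uniform}.

\begin{lemma}\label{lem:uniform}
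Every non-empty $Y\subseteq[B^J]$ has a subset $Y'$ with $|Y'|\geq|Y|/(4J+4)^J$, and powers of two $1=R_0\leq\cdots\leq R_J=|Y'|$ with $R_{k+1}\leq BR_k$, such that for all $k$:
\begin{description}
\item{(i)} Every $k$-block contains either $0$ or $R_k$ elements of $Y'$.
\item{(ii)} If two elements of $Y'$ lie in different $k$-blocks, then at least $R_k$ elements of $Y$ lie between them.
\end{description}
\end{lemma}

\section{Random Sieves}
\label{sec:sieve}

\begin{definition}
Let $S_1,\ldots,S_L\subseteq[N]$ be pairwise disjoint. An \emph{increasing transversal} is a sequence $p_1<\cdots<p_L$ with $p_j\in S_j$ for all $j$. A set $X\subseteq[N]$ \emph{stops} $(S_1,\ldots,S_L)$ if every increasing transversal has an entry in $X$.
\end{definition}

We want a sparse random set that stops any given sequence of small sets. If the sets are singletons, independent sampling works. For larger sets we use their medians. We guess an interval that contains the medians of many sets, and recurse inside it. Two further recursive calls, on sets of half the size, force every surviving transversal to pass through that interval.

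Let $K=2^{22}$ and $q=2.8/K$. The input consists of integers $N,L\geq1$ and $r\geq0$.

\begin{description}
\item{\textbf{Procedure \Sieve}$(N,L,r)$}
\item{\textbf{Step 1: Base cases.}}
If $r=0$, output $\emptyset$. Otherwise, if $L<12K$, output $[N]$. Otherwise let $L'=\lfloor L/(3K)\rfloor$, and note that $L'\geq L/(4K)$.
\item{\textbf{Step 2: Guards.}}
Let $X_1$ and $X_2$ be independent outputs of \Sieve$(N,L',\lfloor r/2\rfloor)$.
\item{\textbf{Step 3: Intervals.}}
For every power of two $1\leq\lambda\leq N$ and every integer $0\leq a<N/\lambda$, let $I_{\lambda,a}=[N]\cap[a\lambda,(a+3)\lambda)$. Select each pair $(\lambda,a)$ independently with probability $q$. For each selected pair, let $X_{\lambda,a}$ be an independent output of \Sieve$(|I_{\lambda,a}|,L',r)$, translated into $I_{\lambda,a}$.
\item{\textbf{Step 4: Output.}}
Output the union of $X_1$, $X_2$ and all the sets $X_{\lambda,a}$.
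\end{description}

\begin{lemma}\label{lem:sieve}
Procedure \Sieve$(N,L,r)$ runs in expected time polynomial in $N$ and $L$. Its output $X$ satisfies the following.
\begin{description}
\item{(1)} For every $p\in[N]$, we have $\Pr[p\in X]\leq 2^{13}N^{1/40}r^{14}L^{-1/2}$.
\item{(2)} For all pairwise disjoint $S_1,\ldots,S_L\subseteq[N]$ of size at most $r$, the set $X$ stops $(S_1,\ldots,S_L)$ with probability at least $3/4$.
\end{description}
\end{lemma}

\begin{proof}
We use induction on $L$. The base cases are immediate, since $\sqrt{12K}<2^{13}$. For each $\lambda$, a point lies in at most three of the intervals $I_{\lambda,a}$. Hence $\sum_{\lambda,a}|I_{\lambda,a}|^2\leq18N^2$, and induction bounds the expected number of steps by $O(N^2L)$.

We first prove (1). Let $\eps$ be the claimed bound, and note that $(L/L')^{1/2}\leq2^{12}$. Step 2 contributes at most $2\cdot2^{-14}\cdot2^{12}\eps=\eps/2$. Step 3 contributes at most
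\[
3q\cdot2^{12}\eps\sum_\lambda\Big(\frac{3\lambda}{N}\Big)^{1/40}
\leq\frac{8.4\,\eps}{2^{10}}\cdot\frac{3^{1/40}}{1-2^{-1/40}}
\leq\frac{8.4\cdot60}{1024}\,\eps<\frac{\eps}{2}.
\]

We now prove (2). If some $S_j$ is empty, there is no transversal. Otherwise choose $\mu_j\in S_j$ so that at most $\lfloor r/2\rfloor$ elements of $S_j$ lie strictly on either side of it. The $\mu_j$ are distinct. Sort the indices by $\mu_j$, and form $K$ disjoint groups, each consisting of $3L'$ indices that are consecutive in this order. The \emph{span} of a group is the smallest interval $[\alpha,\beta)$ with integer endpoints that contains its medians $\mu_j$. The spans are pairwise disjoint.

Assign to each group the pair $(\lambda,a)$ with $\lambda\leq\beta-\alpha<2\lambda$ and $a\lambda\leq\alpha<(a+1)\lambda$. The integer points of the span lie in $I_{\lambda,a}$. Two groups with the same $\lambda$ have left endpoints at least $\lambda$ apart, so different groups receive different pairs.

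Within a group, list the indices $j$ in their natural order, and split them into the first, middle and last $L'$ indices, denoted $D^-$, $D^0$ and $D^+$. The group \emph{succeeds} if its pair $(\lambda,a)$ is selected and $X_{\lambda,a}$ stops $(S_j\cap I_{\lambda,a})_{j\in D^0}$. Groups succeed independently, each with probability at least $3q/4$. So no group succeeds with probability at most $e^{-2.1}<1/8$.

Condition on the outcome of Step 3, and fix a successful group. The sets in the two sequences
\[
(S_j\cap[0,\alpha))_{j\in D^-}\qquad\text{and}\qquad(S_j\cap[\beta,N))_{j\in D^+}
\]
have size at most $\lfloor r/2\rfloor$. So $X_1\cup X_2$ fails to stop each sequence with probability at most $1/16$. In total, with probability at least $3/4$, some group succeeds and both of its sequences are stopped.

Suppose this happens, and that an increasing transversal $(p_j)$ avoids $X$. Then $p_j\geq\alpha$ for some $j\in D^-$, and $p_j<\beta$ for some $j\in D^+$. Hence $p_j\in I_{\lambda,a}$ for all $j\in D^0$. This contradicts the success of the group.
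\end{proof}

\section{Cutting with Potentials and a Sieve}
\label{sec:round}

Let $H$ be a spanning subgraph of $G$ in which all edges have length at most $1/g$, and let $1\leq M\leq B^4$. One round of the algorithm proceeds as follows.

\begin{description}
\item{\textbf{Procedure \Round}$(H,M)$}
\item{\textbf{Step 1: Potentials.}}
For each far pair $i$, compute a solution $w_i$ attaining $\val_M(i,H)$. Let $\phi_i(v)$ be the minimum of $1$ and the $w_i$-distance from $s_i$ to $v$ in $H$. Let $\rho=1$ if $\Phi_M(H)\leq g\Lambda$, and $\rho=g\Lambda/\Phi_M(H)$ otherwise.
\item{\textbf{Step 2: Level cuts.}}
Independently for each $i$, with probability $\rho$, choose $y\in(0,1]$ uniformly and delete all edges $(u,v)$ with $\phi_i(u)<y\leq\phi_i(v)$.
\item{\textbf{Step 3: Times.}}
Delete also the set given by Lemma~\ref{lem:ldd} for $H$ with $\Delta=1/g$. Call the resulting digraph $H_1$. Number its strongly connected components $0,1,\ldots$ in topological order. The \emph{time} $\tau(v)\in[n]$ of a vertex is the number of its component.
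\item{\textbf{Step 4: Sieving.}}
Let $X$ be the union of $\lceil3\log n\rceil$ independent outputs of \Sieve$(n,\ell,\lceil m/\ell\rceil)$. Delete every edge $e=(u,v)$ with $\tau(v)\in X$ and $x_e\geq1/(Q^2m)$. Output the resulting digraph $H_2$.
\end{description}

\paragraph{Analysis.}
We write $u\preceq v$ if $v$ is reachable from $u$ in $H_1$. For every $i$ we have $\phi_i(s_i)=0$ and $\phi_i(t_i)=1$, and every edge $e=(u,v)$ of $H$ satisfies
\[
\phi_i(v)-\phi_i(u)\leq w_i(e)\leq Mx_e\leq M/g .
\]
In particular, if $\rho=1$ then Step 2 separates all far pairs. By Lemma~\ref{lem:ldd} and the definition of time,
\begin{equation}\label{eq:time}
u\preceq v\ \Longrightarrow\ \tau(u)\leq\tau(v),
\qquad\qquad
\tau(u)=\tau(v)\ \Longrightarrow\ |\phi_i(u)-\phi_i(v)|\leq M/g .
\end{equation}

Let $y\in(0,1]$, and let $P$ be a path in $H$ from a vertex with $\phi_i<y$ to $t_i$. The \emph{entry edge} of $P$ at level $y$ is its first edge $e=(u,v)$ with $\phi_i(v)\geq y$. It satisfies
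\begin{equation}\label{eq:entry}
y\leq\phi_i(v)<y+Mx_e .
\end{equation}

\begin{lemma}\label{lem:cost}
The expected capacity of the edges deleted by \Round$(H,M)$ is $O(g\Lambda\log^2n)$.
\end{lemma}

\begin{proof}
Step 2 costs at most $\rho\sum_i\sum_ec_ew_i(e)\leq g\Lambda$ in expectation. Step 3 costs $O(g\Lambda\log^2n)$. We have $\ell=n^{0.3319-o(1)}$ and $\lceil m/\ell\rceil=n^{0.009+o(1)}$. By Lemma~\ref{lem:sieve}, each time belongs to $X$ with probability at most
\[
\eps=n^{0.025+14\cdot0.009-0.3319/2+o(1)}=n^{-0.01495+o(1)} .
\]
So Step 4 deletes an edge $e$ with probability at most $\eps Q^2m\,x_e\leq gx_e$.
\end{proof}

\begin{lemma}\label{lem:ascent}
With probability at least $1-n^{-2}$, all vertices $u\preceq v$ satisfy
\[
\rho\sum_i(\phi_i(v)-\phi_i(u))^+\leq A .
\]
\end{lemma}

\begin{proof}
The level cut of pair $i$ separates $(u,v)$ with probability at least $\rho\,(\phi_i(v)-\phi_i(u))^+$, independently for different $i$. So a pair $(u,v)$ that violates the inequality survives Step 2 with probability at most $e^{-A}=n^{-4}$. Take a union bound over $(u,v)$.
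\end{proof}

For a far pair $i$, a vertex $a$ and an integer $1\leq h\leq Q-1$, define the \emph{region}
\[
\Reg(i,a,h)=\{v: a\preceq v\text{ and }\phi_i(v)\geq h/Q\}.
\]

\begin{lemma}\label{lem:thick}
With probability at least $1-n^{-2}$, the following holds for all $(i,a,h)$. If $\phi_i(a)<h/Q$ and $t_i$ is reachable from $a$ in $H_2$, then $|\Reg(i,a,h)|\geq m$.
\end{lemma}

\begin{proof}
Condition on $H_1$. Fix $(i,a,h)$ such that $\phi_i(a)<h/Q$ and $U=\Reg(i,a,h)$ has fewer than $m$ vertices. We show that Step 4 separates $(a,t_i)$ with probability at least $1-n^{-6}$. This suffices, as there are at most $n^4$ triples.

For $\theta\in(0,3M/g]$, consider the $3\ell$ levels $y=h/Q+\theta+3kM/g$, where $0\leq k<3\ell$. They lie in $(h/Q,1]$, because $9\ell M/g\leq1/Q$. Call a level $y$ \emph{spoiled} if some $v\in U$ has $y\leq\phi_i(v)<y+M/(Q^2m)$. For uniformly random $\theta$, the expected number of spoiled levels is at most
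\[
m\cdot\frac{M/(Q^2m)}{3M/g}\leq\ell .
\]
Fix $\theta$ so that at most $\ell$ levels are spoiled. For each level let
\[
S_y=\{\tau(v):v\in U,\ y\leq\phi_i(v)\leq y+M/g\}.
\]
Vertices that contribute to different levels have potentials at least $2M/g$ apart. So the sets $S_y$ are pairwise disjoint, by \eqref{eq:time}. Their sizes sum to less than $m$, so fewer than $\ell$ of them have size greater than $m/\ell$. We can therefore choose unspoiled levels $y_1<\cdots<y_\ell$ with $|S_{y_j}|\leq m/\ell$. By Lemma~\ref{lem:sieve}, $X$ stops $(S_{y_1},\ldots,S_{y_\ell})$ with probability at least $1-4^{-3\log n}=1-n^{-6}$.

Suppose it does, and let $P$ be any path from $a$ to $t_i$ in $H_1$. Let $e_j=(u_j,v_j)$ be its entry edge at level $y_j$. Then $v_j\in U$, and $\tau(v_j)\in S_{y_j}$ by \eqref{eq:entry}. Times do not decrease along $P$, so the times $\tau(v_j)$ form an increasing transversal. Hence $\tau(v_j)\in X$ for some $j$. Since $y_j$ is not spoiled, \eqref{eq:entry} gives $x_{e_j}>1/(Q^2m)$. Thus Step 4 deletes $e_j$.
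\end{proof}

\section{Lines and Hairbrushes}
\label{sec:brush}

In this section we show that a round makes the fractional cuts much cheaper. Nothing here is computed by the algorithm.

\begin{lemma}\label{lem:progress}
Suppose that $\rho<1$ in \Round$(H,M)$, and that the conclusions of Lemmas~\ref{lem:ascent} and~\ref{lem:thick} hold. Then $\Phi_{4M}(H_2)\leq\Phi_M(H)/B$.
\end{lemma}

For the rest of the section we assume these hypotheses and suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\rho\,\Phi_{4M}(H_2)>\rho\,\Phi_M(H)/B=g\Lambda/B .
\end{equation}

\paragraph{Lines.}
A \emph{line} $\sigma$ is a sequence of vertices $z_1\preceq z_2\preceq\cdots$ with strictly increasing times, called its \emph{points}. It comes with a weight $\omega(\sigma)>0$ and a far pair $i$, called its \emph{type}. We write $\phi_\sigma$ for $\phi_i$. We say that a vertex lies in a $k$-block if its time does. Given a family of lines, $\Omega$ denotes their total weight, and $\deg(z)$ denotes the total weight of the lines through $z$.

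\begin{lemma}\label{lem:lines}
There are a non-empty finite family of lines, a number $d\gtrsim g$, and integers $1=R_0\leq\cdots\leq R_J=\ell_0$ with $R_{k+1}\leq BR_k$ and $\ell\geq\ell_0\gtrsim\ell$, such that:
\begin{description}
\item{(L1)} Every line $\sigma$ has $\ell_0$ points, and $\phi_\sigma$ increases by at least $1/(2\ell)$ from each point to the next. Every point of a line of type $i$ reaches $t_i$ in $H_2$.
\item{(L2)} For every vertex $z$ and type $i$, the lines of type $i$ through $z$ have total weight at most $\rho$.
\item{(L3)} The sum of $\deg(z)$ over the vertices with $\deg(z)\geq d$ is at least $\ell_0\Omega/2$.
\item{(L4)} A $k$-block contains either $0$ or $R_k$ points of a line. If $z$ precedes $z'$ on $\sigma$ and they lie in different $k$-blocks, then $\phi_\sigma(z')-\phi_\sigma(z)\geq R_k/(2\ell)$.
\end{description}
\end{lemma}

\begin{proof}
For each $i$, let $f_i$ attain the maximum in \eqref{eq:dual} for $\val_{4M}(i,H_2)$. Then $|f_i|\geq\val_{4M}(i,H_2)$ and $4M\sum_ex_e(f_i(e)-c_e)^+\leq|f_i|$. Call $e$ \emph{congested} for $i$ if $f_i(e)>4c_e$. Such an edge has $f_i(e)\leq\frac43(f_i(e)-c_e)$, so
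\begin{equation}\label{eq:cong}
\sum_{e\text{ congested for }i}Mx_ef_i(e)\leq|f_i|/3 .
\end{equation}

Consider triples $(i,P,\theta)$, where $P$ is an $s_i$-$t_i$ path in $H_2$ and $\theta\in(0,1]$, weighted by the measure $\rho f_i(P)\,\mathrm{d}\theta$. Their total weight $\Omega_0$ exceeds $g\Lambda/B$, by \eqref{eq:contra}. Take the entry edges of $P$ at the $\ell$ levels $(k+\theta)/\ell$, where $k\in[\ell]$. Let $Y(i,P,\theta)$ consist of the endpoints $v$ of those entry edges $(u,v)$ that are not congested for $i$. Since $M/g\leq1/(4\ell)$, by \eqref{eq:entry} and \eqref{eq:time} these vertices have strictly increasing times, and consecutive potentials differ by at least $1/(2\ell)$.

By \eqref{eq:entry}, a given edge $e$ of $P$ is one of the entry edges for at most an $\ell Mx_e$ fraction of the values $\theta$. This has two consequences. First, by \eqref{eq:cong}, the weighted average of $|Y|$ is at least $2\ell/3$. Second, let $C(z)$ be the sum of $c_ex_e$ over the edges entering $z$. Then for each $i$,
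\begin{equation}\label{eq:cap}
\text{the triples of type $i$ with $z\in Y$ have total weight at most }4\rho\ell M\,C(z).
\end{equation}

By \eqref{eq:cap}, the vertices with $C(z)<\Lambda/n^4$ contribute at most $4\ell M\Lambda/(n\Omega_0)\leq\ell/6$ to the average of $|Y|$. The other vertices fall into $O(\log n)$ classes of the form $Z=\{z:C_0\leq C(z)<2C_0\}$. Fix a class for which the average of $|Y\cap Z|$ is $\gtrsim\ell$. Since $|Y|\leq\ell$, the triples with $|Y\cap Z|\gtrsim\ell$ have total weight $\gtrsim\Omega_0$.

For each such triple, apply Lemma~\ref{lem:uniform} to the times of $Y\cap Z$. There are at most $(J+1)^J$ possible sequences $(R_k)$, and we keep the triples that produce the sequence of largest total weight. The resulting subsets are our lines. We merge lines that have the same type and the same points, and divide all weights by $8\ell MC_0$.

Properties (L1) and (L4) hold by construction, and (L2) follows from \eqref{eq:cap}. Since $C_0|Z|\leq\Lambda$, we have
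\[
\sum_{z\in Z}\deg(z)=\ell_0\Omega\gtrsim\frac{\ell\,\Omega_0}{\ell MC_0}\gtrsim\frac{g\Lambda}{C_0}\geq g|Z| .
\]
So (L3) holds with $d=\ell_0\Omega/(2|Z|)\gtrsim g$.
\end{proof}

\paragraph{Crossings.}
We will repeatedly use Lemma~\ref{lem:ascent} in the following form. For $u\preceq v$ and $\eta>0$,
\begin{equation}\label{eq:few}
\rho\cdot|\{i:\phi_i(v)-\phi_i(u)\geq\eta\}|\leq A/\eta .
\end{equation}

A \emph{crossing} is an ordered triple $(\sigma,\pi,z)$, where $\sigma$ and $\pi$ are lines through $z$ and $\deg(z)\geq d$. Its \emph{weight} is $\omega(\sigma)\omega(\pi)/\deg(z)$. When $\sigma$ is fixed, we call $\omega(\pi)/\deg(z)$ its \emph{mass}.

A type $i$ \emph{climbs} $\sigma$ from $z$ if for some $j\geq1$, the $j$-th point $b$ of $\sigma$ after $z$ satisfies $\phi_i(b)-\phi_i(z)>j/(2Q\ell)$. A crossing is \emph{good} if the type of $\pi$ does not climb $\sigma$ from $z$, and the type of $\sigma$ does not climb $\pi$ from $z$.

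\begin{lemma}\label{lem:good}
The good crossings have total weight at least $\ell_0\Omega/4$. Every good crossing $(\sigma,\pi,z)$ has the following properties.
\begin{description}
\item{(G1)} If $b$ is a point of $\pi$ after $z$, then $\phi_\sigma(b)\leq\phi_\sigma(z)+1/(2Q)$.
\item{(G2)} If $b$ is a point of $\sigma$ after $z$, in the same $(k+1)$-block as $z$, then $\phi_\pi(b)\leq\phi_\pi(z)+R_k/(4\ell)$.
\item{(G3)} The lines $\sigma$ and $\pi$ have no common point after $z$.
\end{description}
\end{lemma}

\begin{proof}
By (L3), the crossings have total weight at least $\ell_0\Omega/2$. Fix $\sigma$ and $z$. By \eqref{eq:few} and (L2), the lines through $z$ whose type climbs $\sigma$ from $z$ have total weight at most
\[
\sum_{j=1}^{\ell}\frac{2AQ\ell}{j}\leq2AQ\ell(1+\ln\ell)\lesssim\frac gQ .
\]
This is at most $d/4$. So each of the two conditions fails on at most a quarter of the weight of the crossings.

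Property (G1) holds because $j\leq\ell$. Property (G2) holds because $j\leq R_{k+1}\leq BR_k$ and $2B\leq Q$. For (G3), suppose that $b$ is a later common point. Let $k$ be the largest integer such that $z$ and $b$ lie in different $k$-blocks. Then (L4), applied to $\pi$, contradicts (G2).
\end{proof}

\paragraph{Windows.}
For a type $i$, the \emph{window} of a vertex $v$ is $\lfloor Q\phi_i(v)\rfloor\in\{0,\ldots,Q\}$. For a point $z$ of a line $\pi$, let $\kappa_i(\pi,z)\geq1$ be the number of points of $\pi$, from $z$ onward, that have the same window as $z$ for type $i$. The \emph{window} and the \emph{multiplicity} of a crossing $(\sigma,\pi,z)$ are the window of $z$ and the number $\kappa_i(\pi,z)$, where $i$ is the type of $\sigma$.

\begin{lemma}\label{lem:windows}
There is a set $\mathcal{T}$ of lines, of total weight at least $\Omega/8$, such that each $\sigma\in\mathcal{T}$ has windows $h_\sigma,h'_\sigma$ with $h_\sigma+2\leq h'_\sigma\leq Q-1$, and a power of two $\kappa_\sigma\geq1$, with the following property. Each of these two sets has mass at least $\ell_0/(64Q)$:
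\begin{description}
\item{$\mathrm{Low}(\sigma)$:} the good crossings $(\sigma,\pi,z)$ with window $h_\sigma$ and multiplicity at most $2\kappa_\sigma$;
\item{$\mathrm{High}(\sigma)$:} the good crossings $(\sigma,\pi,z)$ with window $h'_\sigma$ and multiplicity at least $\kappa_\sigma$.
\end{description}
\end{lemma}

\begin{proof}
For a fixed $\sigma$, the good crossings have mass at most $1$ at each point, and so at most $\ell_0$ in total. Let $\mathcal{T}$ consist of the lines for which this total is at least $\ell_0/8$. By Lemma~\ref{lem:good}, $\mathcal{T}$ has weight at least $\Omega/8$.

Fix $\sigma\in\mathcal{T}$. Call a window \emph{rich} if its good crossings have mass at least $\ell_0/(32Q)$. The other windows carry mass at most $\ell_0/16$ in total. By (L1), a window contains at most $3\ell/Q$ points of $\sigma$. So there are at least $\ell_0Q/(48\ell)=Q^{1-o(1)}$ rich windows.

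In each rich window, take a median of the multiplicities of the good crossings, with respect to mass. The medians lie in $[1,n]$. Hence some four rich windows have their medians in a common interval $[\kappa_\sigma,2\kappa_\sigma)$, where $\kappa_\sigma$ is a power of two. Let $h_\sigma$ and $h'_\sigma$ be the first and the third of them.
\end{proof}

For $\sigma\in\mathcal{T}$ of type $i$, let $a_\sigma$ be the last point of $\sigma$ in window $h_\sigma$, and let
\[
U_\sigma=\Reg(i,a_\sigma,h'_\sigma).
\]
By (L1) and Lemma~\ref{lem:thick}, we have $|U_\sigma|\geq m$.

\paragraph{The local hairbrush.}
Large multiplicity forces the region to be larger still.

\begin{lemma}\label{lem:local}
Every $\sigma\in\mathcal{T}$ satisfies $|U_\sigma|\gtrsim g\kappa_\sigma^2/Q$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_\sigma$. If $\kappa=1$, the claim follows from $|U_\sigma|\geq m$. So let $\kappa\geq2$, and consider $(\sigma,\pi,z)\in\mathrm{High}(\sigma)$. At least $\kappa-1$ points $u$ of $\pi$ after $z$ have window $h'_\sigma$ for the type of $\sigma$. They all lie in $U_\sigma$, because $a_\sigma\preceq z\preceq u$.

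The \emph{scale} of such a point $u$ is the largest $k$ such that $z$ and $u$ lie in different $k$-blocks. The points whose scale satisfies $R_{k+1}\leq\kappa/2$ lie, together with $z$, in one block that holds at most $\kappa/2$ points of $\pi$. So there are at most $\kappa/2-1$ of them. At least $\kappa/2$ points $u$ remain, and their scales satisfy $R_k\geq\kappa/(2B)$. For each remaining $u$, call $(\pi,z,u)$ a \emph{bristle}, and give it mass $\omega(\pi)/\deg(z)$. The bristles have total mass at least $\ell_0\kappa/(128Q)$.

Now fix $u$ and $k$, and consider the bristles $(\pi,z,u)$ of scale $k$, assuming that there are any. Let $b$ be the last point of $\sigma$ that lies in the $(k+1)$-block of $u$ and satisfies $b\preceq u$. For each of these bristles, $b$ equals $z$ or comes after it. By (L4) and (G2),
\[
\phi_\pi(u)-\phi_\pi(b)\geq\frac{R_k}{2\ell}-\frac{R_k}{4\ell}\geq\frac{\kappa}{8B\ell}.
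\]
All these lines $\pi$ pass through $u$. By \eqref{eq:few} and (L2), their total weight is at most $8AB\ell/\kappa$. By (G3), each $\pi$ occurs with only one $z$. So these bristles have mass at most $8AB\ell/(\kappa d)$. There are at most $J$ scales, and therefore
\[
|U_\sigma|\geq\frac{\ell_0\kappa}{128Q}\cdot\frac{\kappa d}{8ABJ\ell}\gtrsim\frac{g\kappa^2}{Q}. \qedhere
\]
\end{proof}

Taking the geometric mean of our two lower bounds on $|U_\sigma|$, we obtain
\begin{equation}\label{eq:ratio}
|U_\sigma|/\kappa_\sigma\gtrsim\sqrt{mg/Q}\qquad\text{for all }\sigma\in\mathcal{T}.
\end{equation}

\paragraph{The global hairbrush.}
It remains to show that the regions of the lines crossing a common stem have small overlap.

\begin{proof}[Proof of Lemma \ref{lem:progress}]
For a line $\pi$ and a vertex $u$, define
\[
\Psi(\pi,u)=\sum_{(\sigma,z)}\frac{\omega(\sigma)}{\deg(z)\,\kappa_\sigma},
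\]
where the sum is over all $(\sigma,z)$ with $\sigma\in\mathcal{T}$, $(\sigma,\pi,z)\in\mathrm{Low}(\sigma)$ and $u\in U_\sigma$.

We first bound $\Psi(\pi,u)$ from above. Every term has $z\preceq a_\sigma\preceq u$. So if the sum is non-empty, there is a last point $b$ of $\pi$ with $b\preceq u$, and in every term $b$ equals $z$ or comes after it. By (G1),
\[
\phi_\sigma(u)-\phi_\sigma(b)\geq\frac{h_\sigma+2}{Q}-\Big(\frac{h_\sigma+1}{Q}+\frac1{2Q}\Big)=\frac1{2Q}.
\]
By \eqref{eq:few}, at most $2AQ/\rho$ types occur in the sum.

Fix one such type $i$. By (L2) and the definition of $\mathrm{Low}(\sigma)$, the terms of type $i$ with a given $z$ sum to at most $2\rho/(d\,\kappa_i(\pi,z))$. As $z$ ranges over the points of $\pi$ in one window for type $i$, the numbers $\kappa_i(\pi,z)$ are distinct integers between $1$ and $\ell$. There are $Q+1$ windows. Hence
\[
\Psi(\pi,u)\leq\frac{2AQ}{\rho}\cdot\frac{2\rho}{d}\,(Q+1)(1+\ln\ell)\lesssim\frac{Q^2}{g}.
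\]

Now sum over all $u$ and all $\pi$, with weights $\omega(\pi)$. By Lemma~\ref{lem:windows} and \eqref{eq:ratio},
\begin{align*}
\Omega\,n\,\frac{Q^2}{g}\gtrsim\sum_\pi\omega(\pi)\sum_u\Psi(\pi,u)
&=\sum_{\sigma\in\mathcal{T}}\omega(\sigma)\,\frac{|U_\sigma|}{\kappa_\sigma}\sum_{(\sigma,\pi,z)\in\mathrm{Low}(\sigma)}\frac{\omega(\pi)}{\deg(z)}\\
&\gtrsim\Omega\,\sqrt{\frac{mg}{Q}}\cdot\frac{\ell_0}{Q}.
\end{align*}
Since $\ell_0\gtrsim g/Q^2$, this gives
\[
n\gtrsim\frac{g^{5/2}m^{1/2}}{Q^{11/2}}=n^{3\cdot0.3319+0.0045-o(1)}=n^{1.0002-o(1)},
\]
which is false for large $n$. So \eqref{eq:contra} cannot hold.
\end{proof}

\section{Rounding for General Digraphs}
\label{sec:final}

We now assemble the algorithm of Theorem~\ref{thm:main}.

\begin{description}
\item{\textbf{Step 1: Long edges.}}
Delete all edges of length greater than $1/g$. Let $H$ be the resulting digraph, and let $M=1$.
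\item{\textbf{Step 2: Rounds.}}
Repeat the following $2J+1$ times. Replace $H$ by the output of \Round$(H,M)$, and then replace $M$ by $4M$.
\item{\textbf{Step 3: Output.}}
If some far pair is still not separated, delete all edges of length at least $1/n$. Output the set $F$ of all deleted edges.
\end{description}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 3 guarantees that $F$ separates all far pairs. Every call to \Round\ has $M\leq4^{2J}=B^4$, as required, and takes polynomial expected time.

Step 1 costs at most $g\Lambda$. By Lemma~\ref{lem:cost}, Step 2 costs $O(Jg\Lambda\log^2n)$ in expectation.

With probability $1-O(J/n^2)$, the conclusions of Lemmas~\ref{lem:ascent} and~\ref{lem:thick} hold in every round. Suppose they do. Initially $\Phi_M(H)\leq n^2\Lambda$. By Lemma~\ref{lem:progress}, every round with $\rho<1$ divides this quantity by at least $B$. If the first $2J$ rounds all have $\rho<1$, then the last round starts with $\Phi_M(H)\leq n^2\Lambda/B^{2J}\leq\Lambda$. So some round has $\rho=1$, and that round separates all far pairs.

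Thus Step 3 deletes edges only with probability $O(J/n^2)$, and then at a cost of at most $n\Lambda$. In total, $\mathbf{E}[c(F)]=O(g\Lambda\log^{5/2}n)$.
\end{proof}

\appendix

\section{Uniform Subsets}
\label{app:uniform}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Start with $Y'=Y$ and $R_0=1$. For $k=0,\ldots,J-1$, suppose that every occupied $k$-block contains exactly $R_k$ elements of $Y'$. We prune $Y'$ in three steps.

First, list the occupied $k$-blocks from left to right, and empty the second, the fourth, and so on. At least half of $Y'$ remains. Any two surviving $k$-blocks now have at least $R_k$ elements of $Y$ between them.

Second, in each occupied $(k+1)$-block, empty at most half of the surviving $k$-blocks so that their number becomes a power of two. This number is at most $B=2^J$.

Third, among the $J+1$ possible numbers, choose the one, say $2^j$, that accounts for the most elements. Empty all other $(k+1)$-blocks, and set $R_{k+1}=2^jR_k$.

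These steps keep at least a $1/(4J+4)$ fraction of $Y'$. They remove only entire $k$-blocks, so they preserve the properties already established at smaller scales.
\end{proof}

\section{From Rounding to Gaps and Quasipartitions}
\label{app:reductions}

The following reductions are standard; see \cite{AAC07,MSS18,BS26}. Let $\beta=O(n^{0.3319}\log^3n)$ be the factor in Theorem~\ref{thm:main}, and note that $\beta\log n=O(n^{0.332})$.

\begin{proof}[Proof of Theorems \ref{thm:gap} and \ref{thm:approx}]
The Multicut LP minimizes $\sum_ec_ex_e$ subject to $d_G(s_i,t_i)\geq1$ for all terminal pairs. We apply Theorem~\ref{thm:main} to an optimal solution.

For Sparsest-Cut, we may assume that every $t_i$ is reachable from $s_i$ and that all demands are positive. The LP minimizes $\sum_ec_ex_e$ subject to $\sum_i\dem(i)\,d_G(s_i,t_i)\geq1$. Let $x$ be optimal, with value $\Lambda$. For each $\Delta=2^j$ with $j\in\mathbb{Z}$, let $D_\Delta$ be the total demand of the pairs with $\Delta\leq d_G(s_i,t_i)<2\Delta$. Then $\sum_\Delta\Delta D_\Delta\geq1/2$.

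For each $\Delta$ with $D_\Delta>0$, give an edge $e$ the length $\min\{1,2x_e/\Delta\}$ if $x_e\geq\Delta/(2n)$, and length $0$ otherwise. On a simple path, the edges of the second kind have total $x$-length less than $\Delta/2$. So every pair with $d_G(s_i,t_i)\geq\Delta$ is at distance at least $1$ under the new lengths. Theorem~\ref{thm:main} gives a set $F_\Delta$ that separates demand at least $D_\Delta$, and
\[
\mathbf{E}\Big[\sum_\Delta\Delta\,c(F_\Delta)\Big]\leq\beta\sum_ec_e\sum_{\Delta\leq2nx_e}\min\{\Delta,2x_e\}=O(\beta\log n)\,\Lambda .
\]
The smallest ratio $c(F_\Delta)/D_\Delta$ is at most $2\sum_\Delta\Delta\,c(F_\Delta)$. Hence the sparsest of the sets $F_\Delta$ has expected sparsity $O(\beta\log n)\,\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $G$ have an edge $e=(u,v)$ of length $x_e=d(u,v)/\Delta$ for every pair of distinct points with $d(u,v)<\infty$. Call $F\subseteq E(G)$ \emph{valid} if it separates all pairs with $d(u,v)\geq\Delta$. By Theorem~\ref{thm:main}, for every $c\geq0$ there is a valid $F$ with $c(F)\leq\beta\sum_ec_ex_e$. By the minimax theorem, there is a distribution on valid sets with $\Pr[e\in F]\leq\beta x_e$ for every $e$.

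Reachability in $G\setminus F$ is a $\Delta$-bounded quasipartition. A pair $(u,v)$ at finite distance is unrelated only if the edge $(u,v)$ is in $F$. This happens with probability at most $\beta\,d(u,v)/\Delta$.
\end{proof}

\end{document}
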